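\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\d{{\mathrm{d}}}
\def\trace{{\mathrm{tr}}}
\def\Painleve{Painlev\'e}
\def\B{{\mathcal{B}}}
\def\R{{\mathcal{R}}}
\def\K{{\mathcal{K}}}
\def\T{{\mathcal{T}}}
\def\U{{\mathcal{U}}}
\begin{document}
\title[Evolving horizons without symmetry]
{Production and merger of evolving horizons without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We consider black holes that form, accrete and merge in a spacetime with no symmetry. We ask whether the apparent horizon obeys the first and second laws at all times, including the times at which it jumps. In spherical symmetry Nielsen and Visser obtained both laws by using \Painleve--Gullstrand slices. Only one property of those slices needs to be generalized: their ADM momentum tensor is positive definite. We call such slices contracting.

We prove that the null energy condition guarantees the existence of smooth spacelike contracting slicings on every compact region lying inside, and to the future of, an untrapped world tube. If singularities are hidden by trapped surfaces, these slices have a well-defined apparent horizon. Its ingoing expansion is automatically negative, and its total area never decreases. We also obtain an explicit lower bound on the area gained at each jump. Nothing is assumed about the smoothness, topology or genericity of the horizon world tube.

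The first law holds in the same generality as an identity between measures in time. It reduces to the Nielsen--Visser formula in spherical symmetry, and gives the usual surface gravity for Kerr. All area growth not accounted for by the flux, including every jump, takes place at instants when a surface gravity vanishes.

\end{abstract}
\pacs{04.20.-q; 04.20.Cv; 04.70.Bw}
\maketitle

\section{Introduction}

The laws of black hole mechanics were first established for event horizons~\cite{Hawking,BCH}. In that setting the second law is very robust. It needs neither symmetry nor smoothness of the horizon~\cite{CDGH}, and it applies to a collision just as it does to slow accretion. Its drawback is that an event horizon can only be located once the whole future is known. What can be located at a given time is the apparent horizon, the outermost marginally outer trapped surface (MOTS) in a spacelike slice.

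For spherically symmetric spacetimes with spherically symmetric slices, Nielsen and Visser~\cite{NV} showed that this ``evolving horizon'' obeys both laws in a simple form. In \Painleve--Gullstrand coordinates, with mass function $m$ and lapse $c$, they found that on the horizon
\begin{equation}
\label{E:NV}
\dot m = {\kappa\over8\pi}\,\dot A, \qquad
\kappa = {1-2m'\over 2r}, \qquad
\dot m = 4\pi r^2 c\; T_{ab}\,\ell^a\ell^b .
\end{equation}
Thus a non-extremal outermost horizon cannot shrink if the null energy condition (NEC) holds.

Away from spherical symmetry there are area laws for Hayward's trapping horizons~\cite{Hayward}, for the dynamical horizons of Ashtekar and Krishnan~\cite{AK}, and for the holographic screens of Bousso and Engelhardt~\cite{BE}. More recently Ashtekar, Paraizo and Shu have given a first law far from equilibrium~\cite{APS}. All of these start from a smooth tube of marginal surfaces, and assume that the ingoing expansion $\theta_n$ has a definite sign. Engelhardt and Wall~\cite{EW} can compare the areas of separated marginal surfaces, but assume in addition that these minimize area on a partial Cauchy slice.

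The existence theory for apparent horizons~\cite{AM,AMMS} supplies none of these properties. It says nothing about $\theta_n$, and the horizon it produces \emph{must} jump before two black holes can touch. Andersson, Mars, Metzger and Simon~\cite[section 6]{AMMS} raised the question of how the areas on the two sides of a jump compare. In Ellithy's recent work on the Penrose inequality~\cite{Ellithy}, both the sign of $\theta_n$ and the absence of area-decreasing jumps still have to be assumed. Some restriction is certainly needed: in Ben-Dov's example~\cite{BenDov} the apparent horizon starts out larger than the final black hole.

In this article we close the gap in the same way that the spherical problem was solved, by a choice of slicing. Suppose that the spacetime is globally hyperbolic and obeys the NEC. Suppose also that the system is surrounded by an untrapped world tube, and that singularities are hidden by trapped surfaces. (These are conditions (T) and (C) below.) We prove that over any finite interval of advanced time \emph{there is a smooth spacelike slicing whose apparent horizon has $\theta_n<0$, and whose total horizon area satisfies}
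\begin{equation}
\label{E:main}
\d A = 8\pi \sum_i {\Phi_i\over\kappa_i}\,\d t + \d A_0 .
\end{equation}
Here $\Phi_i\geq0$ is the flux of matter and gravitational radiation across the $i$th component of the horizon, and $\kappa_i\geq0$ is its surface gravity. The measure $\d A_0$ is non-negative, and is carried by the times at which some $\kappa_i$ vanishes. In particular the area never decreases, whether black holes are being produced, growing or merging.

The condition we impose on the slices is a strict form of the ``2-convexity'' under which Dong has proved the Penrose inequality~\cite{Dong}. There it is a hypothesis on a single initial data set. The main new point here is that the NEC \emph{produces} whole foliations by such slices. The construction uses Calabi's device of support functions~\cite{Calabi} and a gluing argument in the style of Richberg~\cite{Richberg}. For the Riemannian theory of such convexity conditions see~\cite{HL}.

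The paper is organized as follows. In section~\ref{S:contracting} we define contracting slicings, and in section~\ref{S:construction} we construct them. Section~\ref{S:horizon} locates the evolving horizon. In sections~\ref{S:first} and~\ref{S:second} we derive the first law at non-extremal times and the second law at all times, and in section~\ref{S:extremal} we combine them into~\eref{E:main}. Section~\ref{S:other} makes contact with other notions of horizon. Two technical steps, and the example of Kerr, are left to the appendices.

\section{Contracting slicings}
\label{S:contracting}

Spacetime is taken to be smooth, four-dimensional, oriented and time oriented, with $G_{ab}=8\pi T_{ab}$. By a time function we mean a smooth function $t$ with past-directed timelike gradient. Its slices $\Sigma_t$ have unit normal $V^a=-N\nabla^a t$, metric $h_{ab}$, and extrinsic curvature $K_{ab}=h_a{}^c h_b{}^d\nabla_cV_d$ with trace $K$. Up to a density weight, the ADM momentum is
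\begin{equation}
P_{ab} = K_{ab}-K\,h_{ab}.
\end{equation}
If $\Pi$ is a 2-plane tangent to the slice, with unit normal $s$ in the slice, then
\begin{equation}
\label{E:P}
P(s,s) = -\trace_\Pi K = N\,\trace_\Pi \nabla\nabla t .
\end{equation}
We call a slice \emph{contracting} if $P_{ab}$ is positive definite, so that every area element shrinks when carried along $V$. We write $p>0$ for the smallest eigenvalue of $P_{ab}$.

A surface in the slice with outward normal $s$ and mean curvature $H$ has null normals $\ell=V+s$ and $n=V-s$, with expansions
\begin{equation}
\label{E:theta}
\theta_\ell = H-P(s,s), \qquad \theta_n = -H-P(s,s).
\end{equation}
So on any MOTS in a contracting slice
\begin{equation}
\label{E:Hpos}
H = P(s,s)>0, \qquad \theta_n=-2H<0 .
\end{equation}

Now consider the \Painleve--Gullstrand metric
\begin{equation}
\d s^2 = -c^2\d t^2+(\d r+c\beta\,\d t)^2+r^2\d\Omega^2,
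\qquad \beta=\sqrt{2m/r}.
\end{equation}
The eigenvalues of $K_{ab}$ are $k_\theta=-\beta/r$ (twice) and $k_r$. Since the slices are flat, the Hamiltonian constraint reads $k_\theta^2+2k_rk_\theta=8\pi\rho$. Eliminating $k_r$,
\begin{equation}
P_{\hat r\hat r} = {2\beta\over r}, \qquad
P_{\hat\theta\hat\theta} = P_{\hat\phi\hat\phi}
= {\beta\over2r}+{4\pi r\rho\over\beta}.
\end{equation}
That is, \Painleve--Gullstrand slices are contracting wherever $m>0$ and $\rho\geq0$. More generally, the constraint $K^2-K_{ab}K^{ab}=16\pi\rho-{}^{(3)}\!R$ shows that any slice with $K<0$ and ${}^{(3)}\!R<16\pi\rho$ is contracting.

\paragraph{Aside:} Not every region admits a contracting slicing. Take any closed spacelike surface, and consider the point at which $t$ is largest on it. There the surface is tangent to the slice, and the intrinsic Laplacian of $t$ is non-positive. By \eref{E:P} this forces $\theta_\ell+\theta_n<0$ at that point. So past trapped surfaces are an obstruction, and white holes must be excluded. Arguments of this kind are familiar~\cite{GI}.

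\section{Construction of the slicing}
\label{S:construction}

We assume the NEC, and work in the following setting.

\begin{enumerate}
\item[(T)] The spacetime is globally hyperbolic and carries a time function $\tau$. There is a closed region $\R$ with smooth timelike boundary $\B$, and $\tau:\B\to\mathbb{R}$ is proper. The cuts $C_\tau$ of $\B$ at constant $\tau$ are closed connected surfaces with $\theta_n<0<\theta_\ell$, where $n$ points into $\R$.
\end{enumerate}
One should think of $\B$ as the history of a large sphere around the system. Asymptotic flatness is not needed, and nothing is assumed about the slices of $\tau$ inside $\R$.

\paragraph{Advanced time:} On $\R^+=\R\cap I^+(\B)$ define
\begin{equation}
v(x)=\max\{\tau(q):\; q\in\B\cap J^-(x)\}.
\end{equation}
Since $\tau$ is proper on $\B$ and the causal relation is closed, the maximum exists and $v$ is upper semicontinuous. It is also lower semicontinuous, because a point of $\B$ slightly to the past of $q$ has a whole neighbourhood of $x$ in its future. On $\B$ we have $v=\tau$. The level sets of $v$ are the ingoing light fronts. They are null, and in general they have creases and caustics, so they must be both tilted and smoothed.

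Fix a compact set $\K\subset\R^+$. If $q$ realizes the maximum for some $x\notin\B$, then $x$ is not in the chronological future of the cut through $q$. The causal curve from $q$ to $x$ is therefore a null geodesic, orthogonal to the cut, with no focal point before $x$~\cite[chapter 10]{ONeill}. It cannot return to $\B$, so it is the ingoing one. Including those of zero length, the maximizing segments that end in $\K$ form a compact family. Indeed $v$ is continuous, and they all lie in a compact set, in which no null geodesic can be imprisoned.

It is shown in \ref{A:rays} that for each $x\in\K$ there is then a smooth function $u$, defined near $x$, such that $k^a=-\nabla^a u$ is null and future directed and
\begin{equation}
\label{E:support}
u\leq v, \qquad u(x)=v(x), \qquad \nabla_ak^a\big|_x\leq-c_0<0 .
\end{equation}
The constant $c_0$ is independent of $x$, and the pairs $(k,\nabla\nabla u)|_x$ range over a compact set on which $k\neq0$.

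Along $\B$ a single function will do. Let $\bar u$ equal $\tau$ on $\B$ and be constant along the ingoing rays. Over a compact range of $\tau$, chosen to contain $\tau(\K)$ in its interior, $\bar u$ is smooth in a thin collar and satisfies \eref{E:support} on $\B$. We include its derivatives in the compact set.

\paragraph{Tilting:} Put $G=e^{\mu\tau}$ and consider $u+\epsilon G$, with $\mu,\epsilon>0$. Its gradient is timelike. Let $Q$ be the 2-plane at $x$ orthogonal to $k$ and $\nabla\tau$. The tangent space to the level set of $u+\epsilon G$ is spanned by $Q$ and by a unit vector orthogonal to $Q$,
\begin{equation}
X={k+O(\epsilon)\over\sqrt{2\epsilon\,k(G)}} .
\end{equation}
Since $\nabla u$ is null, $k^a\nabla_a\nabla_bu=0$. Hence $\nabla\nabla u(X,\cdot)$ is $O(\sqrt\epsilon)$ on $Q$, and $\nabla\nabla u(X,X)=O(\epsilon)$. As $\epsilon\to0$ at fixed $\mu$, the Hessian of $u+\epsilon G$ on the level set therefore tends to
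\begin{equation}
\label{E:block}
\left[\begin{array}{c|c} \nabla\nabla u|_Q & 0\\ \hline 0&\gamma\end{array}\right],
\qquad
\gamma={k^ak^b\nabla_a\nabla_bG\over2\,k(G)}
={\mu\,k(\tau)\over2}+{k^ak^b\nabla_a\nabla_b\tau\over2\,k(\tau)},
\end{equation}
uniformly in $x$. The eigenvalues $b_1$, $b_2$ of the upper block are uniformly bounded, and $b_1+b_2=-\nabla_ak^a\geq c_0$. Choose $\mu$ so large that $\gamma+b_i\geq c_0$ throughout. Then the sum of any two eigenvalues of \eref{E:block} is at least $c_0$, and so is its trace over any 2-plane.

Now fix $\epsilon$ sufficiently small. By \eref{E:P}, the continuous function
\begin{equation}
F=v+\epsilon G
\end{equation}
is touched from below, at every $x\in\K$, by a time function $u+\epsilon G$ whose level set is contracting at $x$.

\paragraph{Smoothing:} For $x\in\K$ not on $\B$, take a closed coordinate ball $\varrho\leq\varrho_0$, centred on $x$ and disjoint from $\B$. On it put
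\begin{equation}
F_x=u+\epsilon G+\alpha\left(\varrho_0^2/4-\varrho^2\right).
\end{equation}
For small positive $\varrho_0$ and $\alpha$, which may depend on $x$, this is a time function with contracting level sets on the whole ball. It exceeds $F$ at the centre, and is strictly less than $F$ for $\varrho>\varrho_0/2$. Let $\chi_x\geq0$ be a cutoff supported inside the ball and equal to $1$ for $\varrho\leq3\varrho_0/4$. Treat $\B$ in the same way as a single ``point'', using $\bar u$, with $\varrho$ now a distance from $\B$.

The open sets $\{F_x>F\}$ cover $\K$. Choose a finite subcover that includes the collar, and define
\begin{equation}
f=\sum_i\chi_i\,e^{jF_i},
\end{equation}
where $j$ is large. At each point of $\K$ some term has $\chi_i=1$ and $F_i>F$. Wherever a cutoff is not locally constant, $F_i\leq F-c_1$ for a fixed $c_1>0$. Consequently $-\nabla f/j$ is a positive combination of the future timelike vectors $-\nabla F_i$, of total weight at least $e^{jF}$, plus an error $O(e^{j(F-c_1)})$. So for large $j$ the function $f$ is a time function.

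To control its Hessian, let $\Pi^{ab}$ be the projector onto an \emph{arbitrary} spacelike 2-plane, rescaled to unit norm in an auxiliary Riemannian metric. Over a compact set these tensors have compact closure. The additional limit points have the form $l^al^b$ with $l$ null. On this closure $\Pi^{ab}\nabla_aF_i\nabla_bF_i$ is non-negative. It vanishes only for planes tangent to the level set of $F_i$, and for those $\Pi^{ab}\nabla_a\nabla_bF_i>0$. By compactness there is a $c_2>0$ such that, for all $i$ and all large $j$,
\begin{equation}
\Pi^{ab}\left(\nabla_a\nabla_bF_i+j\,\nabla_aF_i\nabla_bF_i\right)\geq c_2 .
\end{equation}
It follows that on $\K$
\begin{equation}
\Pi^{ab}\nabla_a\nabla_bf\geq j\,e^{jF}\left[c_2-O(e^{-jc_1})\right]>0 .
\end{equation}
In particular the level sets of $f$ are contracting, on $\K$ and hence near $\K$.

Finally, $j^{-1}\ln f$ is as close to $v$ as we please if $\epsilon$ and the $\alpha\varrho_0^2$ are small and $j$ is large. On $\B$ only the collar term contributes, so there $j^{-1}\ln f=\zeta(\tau)$, where $\zeta(\tau)=\tau+\epsilon e^{\mu\tau}+\alpha\varrho_0^2/4$. Setting $t=\zeta^{-1}(j^{-1}\ln f)$, we have proved:

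\paragraph{Result 1 (existence):} \emph{Assume (T) and the NEC. For every compact $\K\subset\R^+$ and every $\eta>0$ there is a time function $t$, defined on a neighbourhood of $\K$ in $\R^+$, whose slices are contracting, with $|t-v|<\eta$ and with $t=\tau$ on $\B$.}

\section{The evolving horizon}
\label{S:horizon}

Call a slice with boundary $C$ \emph{admissible} if $\theta_\ell>0$ on $C$, and if it contains a compact connected domain $D$ bounded by $C$ and by an inner surface $C^-$ with $\theta_\ell<0$. The inner surface may be disconnected or empty, and its outward normal points into $D$. A slicing is admissible if each slice is, and the boundaries form a smooth tube. For $t$ near any given value we can then carry $D$ along, and regard it as a fixed manifold with a smooth family of data.

By a \emph{region} we mean a compact set $\Omega\subset D$ that contains a neighbourhood of $C^-$ and avoids $C$. We write $\partial\Omega$ for its boundary in the interior of $D$. It is weakly trapped if $\partial\Omega$ is smooth with $\theta_\ell\leq0$. We shall use three known facts.

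\begin{enumerate}
\item[(F1)] The union $\T$ of all weakly trapped regions is itself a region, and $S=\partial\T$ is a smooth embedded stable MOTS, possibly empty or disconnected. No constraint equations or energy conditions are needed~\cite[theorem 7.3]{AM}.
\item[(F2)] The second fundamental form of $S$ is bounded above, and its distance from $\partial D$ is bounded below, uniformly over any compact smooth family of data on $D$~\cite[section 2]{AM}.
\item[(F3)] If the NEC holds, the causal future of $\T_t$ meets each later slice inside the corresponding $\T_{t'}$~\cite[theorem 3.1]{AMMS}.
\end{enumerate}
We call $S_t$ the evolving horizon, and denote its total area by $A(t)$. It does not depend on the choice of $D$.\footnote{Given two choices, take a larger domain containing both. Subtract a large multiple of $h_{ab}$ from $K_{ab}$ near its inner boundary, outside the two original domains, so that (F1) applies. The resulting MOTS lies in both original domains, and is outermost in each.}

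\paragraph{Admissibility:} To apply this to the slices of Result~1, we must know that they reach a trapped surface before they reach a singularity. We assume this in a form that refers only to the light fronts.

\begin{enumerate}
\item[(C)] For each $v_0\in[v_1,v_2]$ there are a $\delta>0$ and a compact spacelike hypersurface $Z$, possibly empty or disconnected, with the following properties. The boundary $\partial Z$ has $\theta_\ell<0$ for the normal pointing out of $Z$, the set $J^+(Z)$ does not meet $\B$, and
\begin{equation}
{\cal D}=\{x\in\R^+:\;|v(x)-v_0|\leq\delta\}\setminus I^+(Z)
\end{equation}
is compact and disjoint from $Z$.
\end{enumerate}
For instance, $Z$ might be a thin collar of a trapped surface in each black hole. In words, ingoing light meets no singularity until it has entered the future of some earlier trapped surface.

Cover $[v_1,v_2]$ by finitely many of the intervals $|t-v_0|<\delta/2$. Apply Result~1 to the union of the corresponding sets ${\cal D}$, with $\eta$ smaller than every $\delta/2$. Each slice then has boundary $C_t$, and $E=\Sigma_t\setminus I^+(Z)$ is compact for the appropriate $Z$.

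Flow $Z$ slightly to the future to obtain copies $Z_z$, $0\leq z\leq z_0$, that miss $E$ and still have $\theta_\ell<0$ on their boundaries. Enlarge $E$ slightly to a smooth compact domain $D'$ that misses these copies and $J^+(Z_{z_0})$. Keep only its component containing $C_t$. Its inner boundary lies in $I^+(Z)$.

On $D'\cap J^+(Z)$ let $z(x)<z_0$ be the largest $z$ with $x\in J^+(Z_z)$. Exactly as for $v$, this function is continuous, and is realized by a compact family of null geodesics. These leave $\partial Z_z$ orthogonally outwards, and have no focal point before $x$. So by \ref{A:rays}, wherever $z>0$ it is touched from below by a smooth function $u$ with null gradient. The level surface of $u$ in $\Sigma_t$, oriented towards decreasing $u$, has $\theta_\ell\leq-2\epsilon$ at the contact point, for a uniform $\epsilon>0$.

Apply (F1) on $D'$ with $K_{ab}$ replaced by $K_{ab}+{1\over2}(\epsilon-w)h_{ab}$. Here $w\geq0$ is supported in $I^+(Z)$ and is large on the inner boundary. We obtain a surface $\tilde S$ whose true expansion is $\theta_\ell=w-\epsilon$. Let $\tilde E$ be the compact part of $D'$ on or outside $\tilde S$.

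Suppose that $\tilde E$ met $I^+(Z)$. Then $z$ would have a positive maximum on $\tilde E$, at some point $x$ not on $C_t$, and the corresponding $u$ would have a local maximum there too. Since $\nabla u$ is null, its projection onto the slice is non-zero. So $x$ lies on $\tilde S$, and the level surface of $u$ touches $\tilde S$ from the inside. Comparing mean curvatures gives $-2\epsilon\geq w-\epsilon$, which is impossible.

Hence $w=0$ on $\tilde S$, and $\tilde S$ supplies the inner surface $C^-$. That is:

\paragraph{Result 2 (admissibility):} \emph{Assume (T), (C) and the NEC. Then there is an admissible contracting slicing $\Sigma_t$, with $\partial\Sigma_t=C_t$, for all $t$ in an open interval containing $[v_1,v_2]$. Its evolving horizon encloses $I^+(Z)\cap\Sigma_t$.}

\bigskip

The last sentence shows that the slicing does not simply avoid the black holes. From now on $\Sigma_t$ is \emph{any} admissible contracting slicing.

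\paragraph{Surfaces enclosing the horizon:} In a flat slice a sphere outside the horizon obviously has the larger area. The general replacement for this fact is
\begin{equation}
\label{E:area}
|\partial\Omega|\geq|S|+\int_{\Omega\setminus\T}p\,\d V
\qquad\mbox{for every region }\Omega\supset\T,
\end{equation}
where $\partial\Omega$ need only have finite area.\footnote{Without the volume term this is essentially known. In a contracting slice the MOTS are the generalized apparent horizons of Bray and Khuri, and Eichmair proved that the outermost of these is outer minimizing~\cite{Eichmair}. See also~\cite{Dong}.}

To prove \eref{E:area} we may replace $p$ by a smooth function with values between $0$ and $p$, and take a limit at the end. Let $w$ be smooth, positive on $\T\setminus S$, and zero elsewhere. For large $j$, minimize
\begin{equation}
|\partial\Omega|-\int_\Omega(p+jw)\,\d V
\end{equation}
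over all regions. We have $H<p+jw$ on $C^-$, and $H>P(s,s)\geq p$ on $C$, so both boundaries are barriers. The standard theory of surfaces of prescribed mean curvature~\cite{Gromov,Maggi} then gives a smooth minimizer $\Omega_j$, possibly empty, with $H=p+jw$ on $\partial\Omega_j$.

For the modified curvature $K_{ab}-{1\over2}jw\,h_{ab}$ this surface has expansion $p-P(s,s)\leq0$. But the modification does not change $\T$. Indeed $\T$ is still weakly trapped, so the new outermost MOTS lies where $w=0$, and is therefore a MOTS for the original data. Thus $\Omega_j\subset\T$. Comparing $\Omega_j$ with any $\Omega\supset\T$ gives
\begin{equation}
|\partial\Omega|\geq|\partial\Omega_j|
+\int_{\Omega\setminus\T}p\,\d V+j\int_{\T\setminus\Omega_j}w\,\d V .
\end{equation}
The last term forces the volume of $\T\setminus\Omega_j$ to zero as $j\to\infty$. Lower semicontinuity of area gives $\liminf|\partial\Omega_j|\geq|S|$, and \eref{E:area} follows.

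\paragraph{Limits:} Combining \eref{E:area} with (F2) and \eref{E:Hpos}, we prove the following in \ref{A:limits}.

\begin{enumerate}
\item[(L)] If $t_i\to t_0$, then a subsequence of the $\T_{t_i}$ converges smoothly to a region bounded by an embedded MOTS in $\Sigma_{t_0}$. In particular the areas converge, and the limit region is contained in $\T_{t_0}$.
\end{enumerate}

\section{Surface gravity and the first law}
\label{S:first}

Move a MOTS from one slice to the next with velocity $N\ell+\psi s$. Its expansion and area change at the rates~\cite{AMS,AMMS}
\begin{equation}
\label{E:variation}
\dot\theta_\ell=L\psi-NW, \qquad \dot A=\oint H\psi .
\end{equation}
Here $L$ is the stability operator, a second-order elliptic operator on the surface, and
\begin{equation}
W=\sigma_{ab}\sigma^{ab}+8\pi\,T_{ab}\,\ell^a\ell^b ,
\end{equation}
with $\sigma_{ab}$ the shear of $\ell$.

On each component $S_i$, of area $A_i$, the operator $L$ has a real principal eigenvalue $\lambda$ with a positive eigenfunction $\varphi$, unique up to scale. The adjoint $L^*$ has the same principal eigenvalue, again simple and with a positive eigenfunction. If $\lambda>0$ both operators are invertible, and their inverses take non-zero non-negative functions to positive ones~\cite[section 4]{AMS}. For the evolving horizon, stability means that $\lambda\geq0$.

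Now define a function $\xi$ on $S_i$, and a \emph{number} $\kappa_i$, by
\begin{equation}
\label{E:kappa}
L^*\xi=\kappa_i\,H, \qquad \oint_{S_i}\xi=A_i .
\end{equation}
Recall that $H>0$. If $\lambda>0$, then $\xi$ must be a multiple of the positive function $(L^*)^{-1}H$, and so $\kappa_i>0$. If $\lambda=0$, integrating against $\varphi$ gives $\kappa_i=0$, and $\xi$ is the principal eigenfunction of $L^*$. In either case the solution is unique and $\xi>0$. Since \eref{E:kappa} is a linear problem of index zero with trivial kernel, the solution depends continuously on the surface and the data.

We call $\kappa_i$ the surface gravity, and say that $S_i$ is extremal if $\kappa_i=0$.\footnote{Testing \eref{E:variation} against the principal eigenfunction of $L^*$ goes back to~\cite{AMS}. Closely related uses of the stability operator occur in the construction of extremal surfaces in~\cite{EW}, and in perturbation theory in~\cite{HWZ}.} The associated energy flux is
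\begin{equation}
\Phi_i=\oint_{S_i}N\xi\left(T_{ab}\,\ell^a\ell^b+{\sigma_{ab}\sigma^{ab}\over8\pi}\right).
\end{equation}

Let $\U$ be the set of times at which no component is extremal, and take $t_0\in\U$. By the implicit function theorem, $S_{t_0}$ extends to a smooth family of MOTS, locally unique in each nearby slice~\cite{AMS}. These bound weakly trapped regions. So every limit of $\T_t$ as $t\to t_0$ contains $\T_{t_0}$, and by (L) equals it. Hence $S_t$ converges smoothly to $S_{t_0}$, and coincides with the smooth family for $t$ near $t_0$.

Thus $\U$ is open, and over $\U$ the evolving horizon is a smooth tube. Its velocity satisfies $L\psi=NW$, so that $\kappa_i\dot A_i=\oint\psi\,L^*\xi=\oint\xi NW$. That is,
\begin{equation}
\label{E:first}
\Phi_i={\kappa_i\over8\pi}\,\dot A_i \qquad (t\in\U).
\end{equation}
No energy condition has been used, so this also describes a horizon that is decaying under a negative flux.

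For a round horizon in \Painleve--Gullstrand coordinates $L$ is self-adjoint, with $L1=\partial_r\theta_\ell=(1-2m')/r^2$, while $H=2/r$ and $N=c$. So $\xi=1$, and we recover \eref{E:NV} exactly, with $\Phi=\dot m$.

\paragraph{Aside:} Suppose that $S_i$ is a section of a Killing horizon with generator $\chi$, where $\nabla_a(\chi^b\chi_b)=-2\kappa\chi_a$, and write $\chi=\xi\ell$ on $S_i$. Isometries preserve area. So on any closed surface $\oint(a\theta_\ell+b\theta_n)=0$, where $a\ell+bn$ is the normal part of $\chi$. Now vary $S_i$ along $\psi s$. To first order $\chi^b\chi_b=-4ab$, which gives $\delta b=\kappa\psi/2$. Since $\theta_n=-2H$, we find $\oint\xi L\psi=\kappa\oint H\psi$ for all $\psi$. Thus \eref{E:kappa} returns the usual surface gravity, with $\chi$ normalized so that $-\chi^aV_a$ has unit average.

\section{Null energy condition and the second law}
\label{S:second}

From now on we assume the NEC, so that $W\geq0$. Fix any time $t_0$, extremal or not. The outgoing null hypersurface through $S_{t_0}$ is smooth for a short time in both directions. Let $\Omega_t\subset\Sigma_t$ be the region that it bounds. By the Raychaudhuri equation, $\partial\Omega_t$ has $\theta_\ell\leq0$ for $t>t_0$ and $\theta_\ell\geq0$ for $t<t_0$.

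For $t>t_0$ it follows that $\Omega_t\subset\T_t$. By (L), the only possible limit of $\T_t$ as $t\downarrow t_0$ is then $\T_{t_0}$. So $S_t$ is smoothly continuous from the right, and $A(t)$ is right continuous.

For $t$ slightly less than $t_0$ we have instead
\begin{equation}
\label{E:nest}
\T_t\subset\Omega_t .
\end{equation}
Indeed, a point of $\Sigma_t$ outside $\Omega_t$, and not close to $C_t$, is joined by a causal curve to a point of $\Sigma_{t_0}$ outside $\T_{t_0}$. Near $\partial\Omega_t$ one uses the outgoing rays through surfaces parallel to $S_{t_0}$, and elsewhere the normals to the slices. By (F3) such a point is not in $\T_t$, and by (F2) neither are points close to $C_t$.

Now apply \eref{E:area} in the \emph{earlier} slice. Since the area of $\partial\Omega_t$ is non-decreasing up to time $t_0$,
\begin{equation}
\label{E:step}
A(t)+\int_{\Omega_t\setminus\T_t}p\,\d V\leq|\partial\Omega_t|\leq A(t_0).
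\end{equation}
(This comparison along a null hypersurface is the one used for area-minimizing surfaces in~\cite{Wall,EW}.)

To make this global, take $t_1<t_2$, and let $t_*$ be the infimum of the times in $[t_1,t_2]$ at which $A\leq A(t_2)$. By right continuity $A(t_*)\leq A(t_2)$. If $t_*>t_1$, then \eref{E:step} at $t_0=t_*$ contradicts the definition of $t_*$. So $A(t_1)\leq A(t_2)$. Letting $t\uparrow t_0$ in \eref{E:step} also bounds the size of a jump, and we have:

\paragraph{Result 3 (second law):} \emph{In any admissible contracting slicing of a spacetime obeying the NEC, the total area $A(t)$ of the evolving horizon is right continuous and non-decreasing. If $\T^-$ is any limit of $\T_t$ as $t\uparrow t_0$, then}
\begin{equation}
\label{E:jump}
A(t_0)-A(t_0^-)\geq\int_{\T_{t_0}\setminus\T^-}p\,\d V .
\end{equation}

\bigskip

So every jump in the position of the horizon strictly increases its area. When a common horizon forms around two black holes, its area exceeds the sum of theirs by at least the integral of $p$ over the newly trapped volume. For contracting slicings this answers the question raised in~\cite{AMMS}.

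\section{Jumps and extremal instants}
\label{S:extremal}

The first law \eref{E:first} covers only the set $\U$. Its complement might be a complicated closed set, even one of positive measure. To deal with it, define at every time
\begin{equation}
\Xi(t)=8\pi\sum_i{\Phi_i\over\kappa_i}.
\end{equation}
An extremal component is understood to contribute $0$ if $\Phi_i=0$, and $+\infty$ if $\Phi_i>0$. Because $S_t$ is smoothly right continuous, so are $\kappa_i$ and $\Phi_i$, and $\Xi$ is measurable. We now show that $\Xi$ always bounds the rate of growth from below.

Fix $t_0$. On each component with $\kappa_i>0$ or $\Phi_i>0$, solve
\begin{equation}
L\psi_*=NW-b, \qquad
b=\left\{\begin{array}{ll} 0 & (\kappa_i>0),\\ 8\pi\Phi_i/A_i & (\kappa_i=0).\end{array}\right.
\end{equation}
In the extremal case this is possible because the right-hand side is orthogonal to $\xi$, which spans the kernel of $L^*$. Put $\psi_a=\psi_*-a\varphi$, where $a>0$ in the non-extremal case and $a$ is any real number in the extremal case. In both cases
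\begin{equation}
\label{E:psi}
L\psi_a-NW=-b-a\lambda\varphi<0, \qquad
\sup_a\oint_{S_i}H\psi_a={8\pi\Phi_i\over\kappa_i}.
\end{equation}

For $t<t_0$, displace the corresponding component of $\partial\Omega_t$ outwards by the signed distance $(t-t_0)\psi_a$. Leave any remaining components where they are. By \eref{E:variation}, the displaced surface has
\begin{equation}
\theta_\ell=(t-t_0)(L\psi_a-NW)+O\left((t-t_0)^2\right).
\end{equation}
This is positive for $t$ close to $t_0$, uniformly for $a$ in any compact subset of its range.

Start with $a$ so large that $\psi_a<0$. By \eref{E:nest} the displaced surface is then strictly outside $\T_t$. As $a$ is lowered to any prescribed value the surface moves inwards, but it can never reach $\T_t$. At a first contact it would touch the MOTS $S_t$ from the outside, and that requires $\theta_\ell\leq0$. Doing this for each component in turn, we obtain a region that still contains $\T_t$. By \eref{E:area} and \eref{E:variation},
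\begin{equation}
A(t)\leq A(t_0)-(t_0-t)\sum_i\oint_{S_i}H\psi_a+O\left((t_0-t)^2\right).
\end{equation}
Let $t\uparrow t_0$, and then optimize over $a$ on each component using \eref{E:psi}. This gives
\begin{equation}
\liminf_{t\uparrow t_0}{A(t_0)-A(t)\over t_0-t}\geq\Xi(t_0).
\end{equation}

A monotone function is differentiable almost everywhere, and its Stieltjes measure satisfies $\d A\geq\dot A\,\d t$. Hence $\d A_0=\d A-\Xi\,\d t$ is a non-negative measure. By \eref{E:first} it vanishes on $\U$. That is:

\paragraph{Result 4 (first law at all times):} \emph{In any admissible contracting slicing of a spacetime obeying the NEC, equation \eref{E:main} holds. The measure $\d A_0\geq0$ is carried by the closed set of times at which some component of the horizon is extremal. At almost every time, all extremal components have zero flux.}

\bigskip

The last statement follows because $\Xi$ is integrable. Results~2, 3 and~4 together prove the claim made in the introduction.

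On an interval in which the horizon is connected we can multiply \eref{E:main} by $\kappa$, which annihilates $\d A_0$. This leaves
\begin{equation}
\int_{t_1}^{t_2}\Phi\,\d t={1\over8\pi}\int_{(t_1,t_2]}\kappa\,\d A .
\end{equation}
So the first law holds exactly, with no correction for jumps. The reason is that the horizon is extremal at the instant of a jump, as was already observed for isolated jumps in~\cite{AMMS}.

\paragraph{Aside:} It also follows from \eref{E:main} that the total energy absorbed by horizon components while their surface gravity is at most $\kappa_0$ cannot exceed $\kappa_0\,\Delta A/8\pi$.

\section{Trapping, dynamical, and event horizons}
\label{S:other}

The definitions of Hayward~\cite{Hayward} and of Ashtekar and Krishnan~\cite{AK} require $\theta_n<0$. For the evolving horizon this is just \eref{E:Hpos}.

At a time in $\U$, the velocity $N\ell+\psi s$ has squared norm $\psi(2N+\psi)$, where $\psi=L^{-1}(NW)$. If $W$ is not identically zero on a component, then $\psi>0$. The tube is spacelike there, and is a dynamical horizon. Otherwise $\psi=0$ and the tube is instantaneously null. Furthermore $-n=2s-\ell$, so the variation of $\theta_\ell$ along $-\varphi n$ is
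\begin{equation}
\delta_{-\varphi n}\theta_\ell=(2\lambda+W)\,\varphi>0 .
\end{equation}
This is Hayward's ``outer'' condition. Thus at all non-extremal times the evolving horizon is a future outer trapping horizon. The hypotheses of those formalisms are here consequences of the NEC and the choice of slicing.

Finally, suppose that there is an event horizon, and that its section in $\Sigma_t$ lies inside $C_t$ and encloses $\T_t$. Then \eref{E:area} shows that the evolving horizon has the smaller area. This is the comparison used in Penrose's heuristic argument for his inequality, and it fails for general slices~\cite{BenDov}.

\section{Discussion}

We have removed both symmetry restrictions from the laws \eref{E:NV}, the one on the spacetime and the one on its slices. We have also extended the laws through extremal instants, jumps and mergers. The role of \Painleve--Gullstrand coordinates is taken over by the single inequality $P_{ab}>0$, which can be checked pointwise in any given gauge. Slicings that satisfy it always exist on compact regions reached by light from an untrapped tube.

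There are limitations. Condition (C) is a form of cosmic censorship, and we have assumed it. The construction covers an arbitrary finite interval of advanced time inside the tube, and we have not extended the slices to spatial infinity. The slices we construct are nearly null, although the \Painleve--Gullstrand and Doran examples show that contracting slices need not be. We make no claim about other gauges, such as maximal slicing.

Moreover the surface gravity of a dynamical horizon depends on the slicing, as it already does in spherical symmetry, and we have not identified $\Phi$ with the derivative of a quasi-local mass in general. Within these limits, the apparent horizon obeys an area theorem that covers the same violent processes as Hawking's, and that makes no reference to the infinite future.

\appendix

\section{Light rays from a tube}
\label{A:rays}

Let $\B$ be a timelike hypersurface cut into spacelike surfaces by a function $\tau$ that increases to the future. Suppose that on one side the null normals $k$ to the cuts have negative expansion. Normalize them so that $k_aY^a=-Y(\tau)$ for all $Y$ tangent to $\B$. Consider a compact family of the corresponding rays, each running from a point $q\in\B$ to a point $x$ at affine parameter $y\geq0$, with no focal point before $x$. We assume the NEC.

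The point $x$ itself might be a focal point. To remove it, replace $\tau$ near $q$ by
\begin{equation}
\tau_q=\tau-\delta\,d_q^{\,2},
\end{equation}
where $d_q$ is the distance from $q$ in an auxiliary Riemannian metric $e$ on $\B$. This leaves $k$ unchanged at $q$. The null second fundamental form of the cut at $q$ changes from $B$ to $B+2\delta e$. Fix $\delta>0$ so small that the new expansion is at most $-c_0<0$ for the whole family.

For fields $J$ along the ray, orthogonal to $k$, taken modulo $k$, and vanishing at $x$, the index form of the original cut is
\begin{equation}
I(J)=B(J,J)\big|_q+\int_0^y\left(|J'|^2-R_{abcd}J^ak^bJ^ck^d\right)\d y' .
\end{equation}
It is non-negative, because there is no focal point before $x$. Suppose that the new cut had a focal point at or before $x$. Extend the corresponding Jacobi field by zero. It would satisfy $I(J)+2\delta\,e(J,J)|_q=0$, so $J$ would vanish at $q$. Then $J'=(B+2\delta e)J$ would also vanish at $q$, and $J$ would be trivial. So the new cut has no focal point up to and including $x$.

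Now send out rays from all points $q'\in\B$ near $q$, orthogonally to the level sets of $\tau_q$ and normalized using $\tau_q$. For the Jacobi field $J$ generated by moving $q'$ along $Y$, the product $k_aJ^a=-Y(\tau_q)$ is constant along the ray. The fields with $Y$ tangent to the cut, together with $k$, span $k^\perp$ at $x$, and the remaining field is transverse to $k^\perp$. So the rays smoothly fill a neighbourhood of $x$.

Define $u$ there by giving it the value $\tau_q(q')$ on the ray from $q'$. The same identity shows that $\nabla u=-k$. By the Raychaudhuri equation, $\nabla_ak^a\leq-c_0$ at $x$. We have $u(x)=\tau(q)$. Moreover each nearby point $x'$ (on the chosen side of $\B$, if $y=0$) lies in the causal future of some $q'$ with $\tau(q')\geq u(x')$. For maximizing rays this gives \eref{E:support}, and likewise with $z$ in place of $v$. By the inverse function theorem with parameters, the derivatives of $u$ at $x$ depend continuously on $(q,y)$, and so range over a compact set.

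\section{Limits of horizons}
\label{A:limits}

Here we prove (L). By \eref{E:area}, $A(t)\leq|C_t|$. By (F2), the surfaces $S_{t_i}$ stay away from $\partial D$, and in balls of a fixed size they consist of graphs with bounded second derivatives. The area bound limits the number of these sheets. Elliptic regularity for $H=P(s,s)$ bounds all their higher derivatives. So a subsequence converges smoothly, sheet by sheet, and the limit sheets have $\theta_\ell=0$.

It remains to show that two different sheets cannot meet in the limit. If they did, then being disjoint for each $i$ they would be tangent at the meeting point. We could also take them to be adjacent. After passing to a subsequence, the gap between them is either always inside $\T_{t_i}$ or always outside it.

If the gap is inside, the two outward normals point away from each other. At the point of tangency the mean curvatures then satisfy $H_1+H_2\leq0$. This contradicts \eref{E:Hpos}.

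If the gap is outside, fill it in over a disc of small radius $\varrho$. As $i\to\infty$ this removes an area close to $2\pi\varrho^2$. The gap has width $O(\varrho^2)$ in the limit, so the side wall adds only $O(\varrho^3)$. This contradicts \eref{E:area}.

The limit is therefore embedded and has multiplicity one. For large $i$ the surfaces $S_{t_i}$ are normal graphs over it, and the regions they bound converge to a weakly trapped region.

\section{Kerr spacetime}
\label{A:kerr}

In Doran coordinates~\cite{Doran} the Kerr metric is
\begin{equation}
\fl
\d s^2=-\d t^2+\left[{\rho\over R}\,\d r+\beta\left(\d t-a\sin^2\theta\,\d\phi\right)\right]^2
+\rho^2\d\theta^2+R^2\sin^2\theta\,\d\phi^2 ,
\end{equation}
where now $R^2=r^2+a^2$, $\rho^2=r^2+a^2\cos^2\theta$ and $\beta=\sqrt{2Mr}/\rho$. The lapse is $1$, and $V=\partial_t-Y$ with $Y=b\,\partial_r$ and $b=\beta R/\rho$. Hence $K_{ab}=-{1\over2}{\cal L}_Yh_{ab}$. For the spatial coframe
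\begin{equation}
e^1={\rho\over R}\,\d r-\beta a\sin^2\theta\,\d\phi, \qquad
e^2=\rho\,\d\theta, \qquad e^3=R\sin\theta\,\d\phi,
\end{equation}
one finds
\begin{equation}
\fl
{\cal L}_Ye^1=b\left({1\over2r}-{r\over\rho^2}\right)e^1
+{2ba^2\sin\theta\cos\theta\over\rho^2R}\,e^2, \qquad
{\cal L}_Ye^2={br\over\rho^2}\,e^2, \qquad
{\cal L}_Ye^3={br\over R^2}\,e^3 .
\end{equation}
The non-zero components of $P_{ab}$ are therefore
\begin{eqnarray}
P_{11}=b\left({r\over\rho^2}+{r\over R^2}\right), \qquad
&P_{22}=b\left({1\over2r}+{r\over R^2}-{r\over\rho^2}\right),\\
P_{33}={b\over2r},
&P_{12}=-{ba^2\sin\theta\cos\theta\over\rho^2R},
\end{eqnarray}
and
\begin{equation}
P_{11}P_{22}-P_{12}^2
=b^2\,{(r^2-a^2)(2r^2+a^2)+(5r^2+3a^2)\,a^2\cos^2\theta\over2\rho^2R^4}.
\end{equation}
So the Doran slices are contracting at all angles precisely when $r>|a|$. This region includes the horizon $r=r_+$ whenever $|a|<M$.

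Because the lapse is $1$, the Killing generator $\chi=\partial_t+\Omega_H\partial_\phi$ has $-\chi^aV_a=1$. By the aside in section~\ref{S:first}, $\xi=1$ and \eref{E:kappa} gives exactly the Kerr surface gravity. In particular $\lambda>0$. Pushing the horizon section slightly inwards along $\varphi$ then gives an inner surface $C^-$, and a large sphere serves as $C$.

All these conditions are open. Results~3 and~4 therefore apply, in the same coordinates and over any finite time interval, to every sufficiently small perturbation of a subextremal Kerr black hole that obeys the NEC.

\end{document}
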